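\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\title{The Moduli Map for Singular Curves on K3 Surfaces:\\ the Optimal Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Summary}
Let $\cT^n_{g,k}$ be the stack of immersed curves of geometric genus $h=k^2(g-1)+1-n$ in the linear systems $|kL|$ on polarised K3 surfaces of genus $g\geq 3$. Let $\eta:\cT^n_{g,k}\to\mathcal M_h$ send a curve to its normalisation. We prove that $\eta$ is generically finite on some component if and only if $h\geq 11$ and $(g,k)$ is not one of eight explicit pairs. Outside these pairs, $\eta$ is dominant on some component whenever $h\leq 11$, apart from Mukai's exception in genus ten. We also prove that $\eta$ is generically finite on \emph{every} component, for all $g$ and $k$, once $h$ exceeds an absolute constant.

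\section{Introduction}
A general curve of genus at most nine, or of genus eleven, is a hyperplane section of a K3 surface. In genus at least thirteen, a general such section lies on only finitely many polarised K3 surfaces of that genus. Genus ten and twelve are exceptional, because of the Fano varieties which extend the surfaces, \cite{MM}, \cite{Mu1}, \cite{Mu2}, \cite{CLM}. In this paper we establish the corresponding picture for normalisations of singular curves, in every multiple of the polarisation.

\subsection{The moduli map}
We work over $\C$ and use the notation of Kemeny's thesis \cite{Ke}. For $g\geq3$, let $\mathcal B_g$ be the stack of primitively polarised K3 surfaces $(X,L)$ with $(L)^2=2g-2$. Fix $k\geq 1$ and $n\geq0$, and set
$$p(g,k)=k^2(g-1)+1,\qquad h=p(g,k)-n.$$
We always assume $h\geq2$. A point of $\cT^n_{g,k}$ is a polarised surface $(X,L)$ with an unramified map $f:C\to X$, birational onto its image, where $C$ is a smooth connected curve of genus $h$ and $f_*C\sim kL$. The open substack on which $f(C)$ is nodal is the universal Severi variety $\cV^n_{g,k}$. Both stacks are smooth of dimension $19+h$. Thus the general fibre of
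$$\eta\;:\;\cT^n_{g,k}\to\mathcal M_h,\qquad [f:C\to X]\mapsto[C]$$
has expected dimension $\max(0,22-2h)$. The following question was raised for $k=1$ by Flamini, Knutsen, Pacienza and Sernesi \cite{FKPS}, and is stated for all $k$ in \cite{Ke}.

\begin{question}\label{quest}
On each component of $\cV^n_{g,k}$, is $\eta$ dominant when $h\leq11$ and generically finite onto its image when $h\geq12$?
\end{question}

Dominance for $k=1$ and $h<g\leq11$ is proved in \cite{FKPS}. The main theorems of \cite{Ke} give generic finiteness on one component in two ranges. For $k=1$ the bound is $h\geq12$, $13$ or $15$, according to the residue of $g$ modulo six. For $k\geq2$ and $g\geq8$ it lies between $h\geq15$ and $h\geq18$. Ciliberto, Flamini, Galati and Knutsen \cite{CFGK}, \cite{CFGK2} obtain generic finiteness on one component for $k=1$, $h\geq15$; for $2\leq k\leq4$, $g\geq15$, $h\geq16$; and for $k\geq5$, $g\geq7$, $h\geq11$. They also show in \cite[Thm.\ 1.1]{CFGK} that a component of $\cV^n_{g,k}$ dominates $\mathcal M_h$ if
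\begin{equation}\label{cfgk}
k=1,\ h\leq7,\qquad\text{or}\qquad k\geq2,\ h\leq \min(k,5)+\min(g-1,6).
\end{equation}

Our first theorem gives the exact range of generic finiteness. Consider the set of pairs $(g,k)$
$$\cE=\{(12,1),\ (3,2),\ (4,2),\ (5,2),\ (6,2),\ (3,3),\ (4,3),\ (3,4)\}.$$

\begin{thm}\label{thmA}
The map $\eta$ is generically finite on some component of $\cT^n_{g,k}$ if and only if $h\geq11$ and $(g,k)\notin\cE$. In that case the component may be chosen to meet $\cV^n_{g,k}$.
\end{thm}

For smooth curves the pairs in $\cE$ are known exceptions, see \cite{Mu2}, \cite{CD}. The content of the theorem is that imposing nodes creates no further ones. We deduce it from the case $h=11$ of the next result.

\begin{thm}\label{thmB}
\begin{enumerate}
\item Assume $h\leq11$, $(g,k)\notin\cE$ and $(g,k,h)\neq(10,1,10)$. Then a component of $\cV^n_{g,k}$ dominates $\mathcal M_h$.
\item For $(g,k)=(12,1)$, a component of $\cV^n_{12,1}$ dominates $\mathcal M_h$ if $h\leq10$. For $h=11$ and $h=12$ there is a component on which the general fibre of $\eta$ has dimension one.
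\end{enumerate}
\end{thm}

For instance, for every $g\geq13$ the general curve of genus eleven is the normalisation of a nodal hyperplane section of a K3 surface of genus $g$.

\subsection{Arbitrary components}
The preprint \cite{BL} of Bruno and Lelli-Chiesa shows that $\cV^n_{g,1}$ is irreducible for $g\geq5$ and $h\geq4$. We use it only for the next statement, which combines it with the theorems above and with Mukai's result in genus ten.

\begin{cor}
Let $k=1$, $g\geq5$ and $h\geq4$. The general fibre of $\eta$ on $\cV^n_{g,1}$ has dimension $\max(0,22-2h)$, unless $(g,h)$ is $(10,10)$, $(12,11)$ or $(12,12)$, when it is larger by one.
\end{cor}

For $k\geq2$ irreducibility is open. Nevertheless, we can treat all components in large genus, with a bound that depends on neither $g$ nor $k$.

\begin{thm}\label{thmC}
Assume $h\geq10^4$ and let $I$ be any component of $\cT^n_{g,k}$. Then $\eta_{|_I}$ is generically finite. It is generically injective, unless the very general map in $I$ factors through a dominant rational map $Y\dashrightarrow X$ of degree greater than one from a K3 surface. The latter does not happen for $k=1$.
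\end{thm}

We have not optimised the constant. Some cases of Question \ref{quest} remain open. If $k\geq2$ and $h<10^4$, or if $k=1$ and $h\leq3$, our positive results concern only one component. For the seven pairs in $\cE$ with $k\geq2$, we show that the fibres have positive dimension but do not compute this dimension.

\subsection{Methods}
As in \cite{MM} and \cite{Ke}, we start from curves of genus eleven on a K3 surface with an elliptic pencil of degree six. We then add a rational curve to reach the class $kL$. Kemeny glues rational curves so that they survive in the stable model, and this raises the genus. We glue at a single point, as in the constructions of \cite{BHT} and \cite{CGL2}. The genus is then unchanged, and the linear map which controls $d\eta$ changes by a map of rank one. Averaging over the possible gluing points shows that one of them preserves surjectivity. The rational curves we need come from a theorem of Chen, Gounelas and Liedtke \cite{CGL}.

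The proof of Theorem \ref{thmC} is independent and uses no degeneration. Two K3 models of the general curve give a family of curves in a product $X\times X'$ of dimension at least $h-19$. Clifford-type inequalities force a large subfamily to lie on a surface, and this surface turns out to be birational to a K3 surface. For the related problem of variation of moduli on a fixed K3 surface, see \cite{CG}.

\section{Stable maps}
In this section we compute the differential of $\eta$ and describe how it changes when a rational curve is attached. For standard facts on K3 surfaces we refer to \cite{Hu}.

\subsection{Deformation theory for an unramified map}\label{sec-def}
Let $f:B\to X$ be an unramified map from a connected nodal curve of arithmetic genus $h$, with $f_*B\sim kL$. Let $\cW_f$ be the local deformation space of $(X,L,f)$. It has dimension at least $19+h$, \cite[Ch.\ 2]{Ke}. The normal bundle of $f$ is $N_f\simeq\omega_B$, so the fibre of $\cW_f$ over $(X,L)$ has a tangent space of dimension $h$. Hence $\cW_f$ is smooth of relative dimension $h$ over the deformation space of $(X,L)$. In particular, each component of $\cT^n_{g,k}$ dominates $\mathcal B_g$.

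For $[f:C\to X]\in\cT^n_{g,k}$, write $\nu(f)$ for the dimension of $\ker d\eta$ at $[f]$, and let
$$\rho_f\;:\;H^1(X,T_X)\to H^1(C,f^*T_X)$$
be the pull-back. By generic smoothness, the general fibre of $\eta$ on a component has dimension equal to the minimum of $\nu$ on that component. The third part of the next lemma goes back to \cite{FKPS}; see also \cite{CFGK2}.

\begin{lem}\label{lem-diff}
\begin{enumerate}
\item We have $\nu(f)=h^0(f^*T_X)+\dim\ker\rho_f=22-2h+\dim\coker\rho_f$.
\item We have $\nu(f)\geq h^1(T_X(-kL))$. If $H^2(T_X(-kL))=0$, then $\rho_f$ is surjective.
\item If $f(C)$ is nodal, with set of nodes $Z$, then
$$\nu(f)=h^1(\Omega_X(kL)\otimes I_Z)=22-2h+h^0(\Omega_X(kL)\otimes I_Z).$$
\end{enumerate}
\end{lem}
\begin{proof}
The class $\rho_f(\xi)$ is the obstruction to extending $f$, with $C$ fixed, to the first order deformation $\xi$ of $X$. If it vanishes, then $L$ extends as well, and the extensions of $f$ form a torsor under $H^0(f^*T_X)$. Since $h^1(T_X)=20$ and $\chi(f^*T_X)=2-2h$, this gives (1).

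Let $\bar C=f(C)$. As $H^0(T_X)=H^2(T_X)=0$, there is an exact sequence
$$0\to H^0({T_X}_{|_{\bar C}})\to H^1(T_X(-kL))\to H^1(T_X)\to H^1({T_X}_{|_{\bar C}})\to H^2(T_X(-kL))\to0.$$
The pull-back $H^i({T_X}_{|_{\bar C}})\to H^i(f^*T_X)$ is injective for $i=0$ and surjective for $i=1$. This gives (2).

For (3), let $\pi$ be the blow-up of $Z$, with exceptional divisor $E$, so that $C\sim k\pi^*L-2E$. The analogous sequence for $\pi^*T_X$ gives $\nu(f)=h^1(\pi^*T_X(-C))$ and $\dim\coker\rho_f=h^2(\pi^*T_X(-C))$. Now apply Serre duality and push forward to $X$.
\end{proof}

The next lemma is a form of the reduction step in \cite[Ch.\ 4]{Ke}.

\begin{lem}\label{lem-smooth}
If $\eta$ is generically finite on a component of $\cV^n_{g,k}$, then the same is true of $\cV^m_{g,k}$ for all $0\leq m\leq n$.
\end{lem}
\begin{proof}
Take a curve whose set of nodes $Z$ satisfies $H^1(\Omega_X(kL)\otimes I_Z)=0$. The same vanishing holds for any subset of $m$ nodes. On a K3 surface the remaining nodes can be smoothed while these $m$ are preserved. We conclude by semicontinuity and Lemma \ref{lem-diff}.
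\end{proof}

\subsection{Attaching a rational curve}
\begin{prop}\label{prop-tail}
Let $(X,L)\in\mathcal B_g$. Let $f:C\to X$ be an unramified map from a smooth connected curve of genus $h$, birational onto its image, and let $R\subseteq X$ be an integral rational curve with at worst nodes. Assume:
\begin{enumerate}
\item $f_*C+R\sim kL$, and the class of $R$ is not proportional to $L$.
\item The pull-back $H^1(X,T_X)\to H^1(C,f^*T_X)$ is surjective.
\end{enumerate}
Then a component of $\cT^n_{g,k}$ dominates $\mathcal M_h$, where $n=p(g,k)-h$.
\end{prop}
\begin{proof}
Deformations of $f$ in $X$ are unobstructed and $N_f\simeq K_C$ is globally generated. After a small deformation, which preserves (2), we may therefore assume that $f$ avoids the nodes of $R$ and is transverse to $R$. Then $f^{-1}(R)$ consists of $(C\cdot R)$ points, and it is nonempty because $L$ is ample. For $p\in f^{-1}(R)$, glue the normalisation of $R$ to $C$ at $p$. This gives an unramified stable map $f_p:C\cup\proj^1\to X$ of genus $h$ and class $kL$, whose source has stable model $C$. We will find $p$ such that $\eta:\cW_{f_p}\to\mathcal M_h$, defined by stabilisation, is smooth at $[f_p]$.

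Identify $T_X$ with $\Omega_X$ by a symplectic form, and write $\rho:H^1(X,\Omega_X)\to H^1(C,f^*\Omega_X)$ for the pull-back. If $x$ is a local equation of $R$ at $f(p)$, then $dx/x$ defines a section of $f^*\Omega_X$ with a simple pole at $p$. Let $\delta_p\in H^1(C,f^*\Omega_X)$ be the class of its polar part, which does not depend on $x$. Let $\tau$ be the composition $H^1(f^*\Omega_X)\to H^1(K_C)\simeq\C$. The class $[R]\in H^1(X,\Omega_X)$ is represented by the polar parts of the logarithmic derivatives of the local equations of $R$. With the usual normalisations we thus have
\begin{equation}\label{trace}
\tau(\delta_p)=1,\qquad \tau(\rho(\xi))=(\xi\cdot C),\qquad \rho([R])=\sum_{p\in f^{-1}(R)}\delta_p .
\end{equation}
Define $\rho_p(\xi):=\rho(\xi)+(\xi\cdot R)\,\delta_p$.

\emph{Step 1: some $\rho_p$ is surjective.} Otherwise, for each $p$ there is a nonzero functional $\psi_p$ with $\psi_p\circ\rho_p=0$. As $\rho$ is surjective, $\psi_p(\delta_p)\neq0$, and we scale so that $\psi_p(\delta_p)=-1$. Then $\psi_p(\rho(\xi))=(\xi\cdot R)$ for all $\xi$. Hence $\psi_p=\psi$ is independent of $p$, and
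$$(R)^2=\psi(\rho([R]))=\sum_p\psi(\delta_p)=-(C\cdot R).$$
This says $(kL\cdot R)=0$, contradicting ampleness. Fix $p$ with $\rho_p$ surjective.

\emph{Step 2: the kernel of $d\eta$.} Let $F:\mathcal C\to\mathcal X$ be a deformation of $f_p$ over $S=\Spec\C[t]/(t^2)$ which lies in $\ker d\eta$. Let $\xi$ be the class of $\mathcal X$, so that $(\xi\cdot L)=0$. We claim that $\rho_p(\xi)=0$.

Near the node, $F$ is a closed immersion. In suitable analytic coordinates its image is $xy=\lambda t$ with $\lambda\in\C$, where $R$ is $x=0$ and $C$ is $y=0$ modulo $t$. Stabilisation gives a morphism $\mathcal C\to C\times S$ which is an isomorphism over $C\setminus\{p\}$. The local coordinate $u=x_{|_C}$ pulls back under it to $x+t\varphi$, with $\varphi$ regular. Thus $F$ gives an extension $(C\setminus\{p\})\times S\to\mathcal X$ of $f$, which near $p$ reads
$$(x,y)=(u-t\varphi(u),\ \lambda t/u).$$
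Comparing this with a regular extension near $p$, we see that the obstruction $\rho(\xi)$ is, up to sign, the class of the polar part $\lambda\partial_y/u$. The symplectic form takes $\partial_y$ to a multiple of $dx$, so $\rho(\xi)=c\,\delta_p$ for some $c\in\C$. Applying $\tau$ gives $c=(\xi\cdot C)=-(\xi\cdot R)$. This proves the claim.

The fibre of $\cW_{f_p}$ over $X$ is smooth of dimension $h$. It therefore consists of the deformations of $f$ in $X$, with $\proj^1$ attached at the point near $p$ which maps to $R$. So the elements of $\ker d\eta$ with $\xi=0$ form a copy of $H^0(f^*T_X)$. Altogether,
$$\dim\ker d\eta\leq h^0(f^*T_X)+\dim\ker\rho_p=20+\chi(f^*T_X)=22-2h.$$
As $\cW_{f_p}$ is smooth of dimension $19+h$, the map $\eta$ is smooth near $[f_p]$.

\emph{Step 3: smoothing.} A very general point of $\cW_{f_p}$ lies over a surface of Picard number one. The class of $R$ is not algebraic there, so the node has been smoothed. The corresponding map is unramified, and it is birational onto its image because $f_*C+R$ is reduced. It is thus a point of $\cT^n_{g,k}$ at which $\eta$ is smooth.
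\end{proof}

\section{Constructing K3 surfaces of genus eleven}
We now produce surfaces to which Proposition \ref{prop-tail} applies. For an integer $e>0$, let $\Lambda_{g,e}$ be the lattice with basis $\{M,L\}$ and intersection matrix
$$\begin{pmatrix}20&e\\ e&2g-2\end{pmatrix},\qquad\text{and set}\quad\Delta:=e^2-40(g-1).$$
The curve $C$ will have class $M$ and the rational curve will have class $kL-M$.

\subsection{Constructions via Torelli}
The geometry in the first lemma is that used in \cite{MM} and \cite[Ch.\ 3]{Ke}. We need it in infinitesimal form.

\begin{lem}\label{lem-quadrics}
Let $X\subseteq\proj^5$ be a smooth complete intersection of three quadrics, with hyperplane class $H$. Let $E\subseteq X$ be a smooth elliptic curve of degree six such that $H-E$ is not effective, and set $M=H+E$. Then $H^2(T_X(-M))=0$. For $8\leq h\leq11$ there is an unramified map $f:C\to X$ from a smooth connected curve of genus $h$, birational onto its image, with $f_*C\sim M$.
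\end{lem}
\begin{proof}
We have $(H-E)^2=-4$ and $(H\cdot H-E)=2$, so $\cO_X(H-E)$ has no cohomology. The normal bundle of $X$ is $\cO_X(2H)^{\oplus3}$, and hence $H^2(T_X(-M))\simeq H^2({T_{\proj^5}}_{|_X}(-M))$. By the Euler sequence and Serre duality, this space is dual to the kernel of
$$H^0(\cO_X(E))\otimes H^0(\cO_X(H))\to H^0(\cO_X(M)).$$
By the base point free pencil trick, the kernel is $H^0(\cO_X(H-E))=0$.

A general hyperplane section meets $E$ transversally in six points. Normalising the union at $11-h$ of them gives an unramified stable map of genus $h$, whose source has no separating node. Its deformations in $X$ form a space of dimension $h$. If a nearby map has singular source, the normalisation of the source has total genus less than $h$, so such maps move in dimension less than $h$. A general deformation is therefore as required.
\end{proof}

\begin{prop}\label{prop-seed}
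Assume $\Delta\geq44$ or $(g,e)=(5,14)$. Then there is an $18$-dimensional family of K3 surfaces whose very general member $X$ has $\Pic(X)\simeq\Lambda_{g,e}$, with $M$ ample, and has the following property. For $8\leq h\leq11$ there is an unramified map $f:C\to X$ from a smooth connected curve of genus $h$, birational onto its image, such that $f_*C\sim M$ and $\rho_f$ is surjective.
\end{prop}
\begin{proof}
If $\Delta\geq44$, let $\Lambda'=\Lambda_{g,e}\oplus\mathbb ZE$ as a group, with
$$(E)^2=0,\qquad (E\cdot M)=6,\qquad (E\cdot L)=\tfrac{3e}{10}+\epsilon\in\mathbb Z,\qquad |\epsilon|\leq\tfrac12.$$
If $(g,e)=(5,14)$, let $\Lambda'=\Lambda_{g,e}$ and $E=M-L$. In both cases set $H=M-E$. Then $(H)^2=8$, $(H\cdot E)=6$, and $\Pi=\mathbb ZH\oplus\mathbb ZE$ has signature $(1,1)$. In the second case $\Lambda'=\Pi$. In the first case $\Lambda'=\Pi\oplus\mathbb ZL$ as a group, and the component of $L$ orthogonal to $\Pi$ has square
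$$-\frac{\Delta}{20}+\frac{5\epsilon^2}{9}\leq-\frac{44}{20}+\frac5{36}<-2.$$
So $\Lambda'$ is even and hyperbolic of rank at most three. Hence there is a K3 surface $X_0$ with $\Pic(X_0)\simeq\Lambda'$, and we may assume that $H$ is nef.

For $v\in\Lambda'$ put $x=(v\cdot E)$ and $y=(v\cdot H)$. The projection of $v$ to $\Pi\otimes\mathbb Q$ has square $x(3y-2x)/9$. Thus
\begin{equation}\label{ineq}
(v)^2+2<\frac{x(3y-2x)}9\leq\frac{y^2}8\qquad\text{for }v\notin\Pi.
\end{equation}
All squares in $\Pi$ are divisible by four. So \eqref{ineq} applies to any $(-2)$-curve, and gives $0<x<3y/2$. It follows that $H$ is ample and that the primitive class $E$ is nef, hence represented by a smooth elliptic curve. The isotropic vectors of $\Pi$ are multiples of $E$ or $3H-2E$, and have $y$ divisible by six. By \eqref{ineq}, the other isotropic vectors have $|y|>4$. In particular there is no elliptic curve of degree at most three. By \cite{SD}, $H$ then embeds $X_0$ as a complete intersection of three quadrics. If $H-E$ were effective, it would be a sum of lines and conics of total degree two. The inequality $x<3y/2$ would give $(H-E\cdot E)<3$, which is false. So Lemma \ref{lem-quadrics} applies to $X_0$.

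Now deform $X_0$ keeping the primitive sublattice $\Lambda_{g,e}$ algebraic. Ampleness of $M$ and the vanishing of $H^2(T_X(-M))$ are open conditions, and the maps of Lemma \ref{lem-quadrics} deform by Section \ref{sec-def}. Finally, $\rho_f$ is surjective by Lemma \ref{lem-diff}(2), applied to $(X,M)$.
\end{proof}

\subsection{Rational curves in the residual class}
We use the following case of the main theorem of \cite{CGL}.

\begin{thm}[Chen--Gounelas--Liedtke]\label{thm-cgl}
Let $\Lambda$ be an even lattice of signature $(1,1)$ with even determinant, and let $D\in\Lambda$ be big and nef on the general $\Lambda$-polarised K3 surface. Then on the general such surface $|D|$ contains an integral nodal rational curve.
\end{thm}

\begin{prop}\label{prop-rational}
Assume $(g,k)\notin\cE$, and $g\geq13$ if $k=1$. Then one can choose $e$ as in Proposition \ref{prop-seed} such that, on the resulting surface $X$, the class $L$ is ample and $|kL-M|$ contains an integral rational curve with at worst nodes.
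\end{prop}
\begin{proof}
Set $D_k=kL-M$. If $\Gamma=xM+yL$ is a $(-2)$-curve on $X$ and $z=(\Gamma\cdot M)=20x+ey>0$, then
\begin{equation}\label{roots}
10x^2+exy+(g-1)y^2=-1,\qquad z^2=y^2\Delta-40.
\end{equation}

Suppose first that $k=1$, and take $e=g+10$. Then $\Delta=(g-10)^2+40\geq49$, $(D_1)^2=-2$ and $(D_1\cdot M)=g-10$. So $D_1$ is effective and contains a $(-2)$-curve. By \eqref{roots}, every $(-2)$-curve has $z\geq g-10$. Hence $D_1$ is itself a smooth rational curve. As $(L\cdot D_1)=g-12>0$, the class $L=M+D_1$ is ample.

For $k\geq2$ we choose $e$ from the following table, which covers all pairs outside $\cE$. Here $k_0$ denotes the smallest value of $k$ in the column.
$$\begin{array}{c|ccccccc}
g&3&4&5&6&7&7&\geq8\\
k&\geq5&\geq4&\geq3&\geq3&2&\geq3&\geq2\\ \hline
e&12&14&14&16&17&18&2g+2\\
\Delta&64&76&36&56&49&84&4(g-4)^2-20\\
(D_{k_0})^2&0&4&8&14&0&20&4
\end{array}$$
Each column satisfies the hypothesis of Proposition \ref{prop-seed}. Write $D=D_{k_0}$ and $s=(D\cdot M)=k_0e-20>0$.

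We claim that $D$ is nef. Otherwise $(D\cdot\Gamma)<0$ for some $(-2)$-curve $\Gamma$ as above. From
$$20(D\cdot\Gamma)=sz-k_0y\Delta,\qquad s^2=k_0^2\Delta+20(D)^2$$
and \eqref{roots}, we obtain $y>0$ and
\begin{equation}\label{ybound}
(D)^2\Big(y^2-\frac{40}{\Delta}\Big)<2k_0^2.
\end{equation}
If $e$ is even, the first equation of \eqref{roots} shows that $g$ is even and $y$ is odd. For even $g$ the table gives $2k_0^2/(D)^2\leq8$ and $\Delta>40$, so \eqref{ybound} forces $y=1$. If $e=17$, then $(7y-z)(7y+z)=40$ also forces $y=1$. Thus $10x^2+ex+g=0$, so that $x<0$, and $z>0$ gives $e>20|x|$. We are therefore in the last column. But then
$$g=|x|(e-10|x|)>e/2=g+1,$$
a contradiction. So $D$ is nef.

It follows that $k_0L=M+D$ is ample, and that $D_k$ is ample for $k>k_0$. If $(D_k)^2>0$, then $e$ is even and Theorem \ref{thm-cgl} provides the curve.

There remain the cases $(g,k)=(3,5)$ and $(7,2)$. Here $D_k$ is primitive, nef and isotropic, so it defines a genus one fibration. All fibres are integral, as $X$ has Picard number two. If none were nodal, all singular fibres would be cuspidal and the $j$-invariant would vanish identically. The Jacobian fibration would then have a non-symplectic automorphism of order three. Its rational transcendental Hodge structure is that of $X$, and for $X$ very general this has no endomorphisms other than rational scalars. So some fibre is nodal.
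\end{proof}

\section{The moduli map}
In this section we prove Theorems \ref{thmA} and \ref{thmB}. We first deal with the exceptional pairs.

\begin{lem}\label{lem-exc}
If $(g,k)\in\cE$, then $\eta$ is not generically finite on any component of $\cT^n_{g,k}$.
\end{lem}
\begin{proof}
By Lemma \ref{lem-diff}(2), it suffices to show $H^1(T_X(-kL))\neq0$ for general $(X,L)$. The general fibre of $\cT^0_{12,1}\to\mathcal M_{12}$ has dimension one, \cite{Mu2}, \cite{CLM}. So for $g=12$, Lemma \ref{lem-diff}(3) and Serre duality give
\begin{equation}\label{twelve}
h^1(T_X(-L))=h^1(\Omega_X(L))=1,\qquad h^0(\Omega_X(L))=3.
\end{equation}
For $k\geq2$, let $N$ be the normal bundle of $X\subseteq\proj^g$. The Euler sequence gives $H^0({T_{\proj^g}}_{|_X}(-kL))=0$, so $H^0(N(-kL))$ injects into $H^1(T_X(-kL))$. For $g=3,4,5,6$, the general $X$ is cut out on a smooth threefold by a hypersurface of degree $d=4,3,2,2$ respectively, \cite{Mu1}. Thus $\cO_X(dL)\subseteq N$, and $H^0(N(-kL))\neq0$ for $k\leq d$.
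\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
For $h\leq7$, all cases of the theorem are contained in \eqref{cfgk}. For $k=1$ and $g\leq11$ it follows from \cite{FKPS} if $n>0$, and from \cite{MM}, \cite{Mu1} if $n=0$.

In the remaining cases of (1) we have $8\leq h\leq11$. Take $X$ and $f$ from Proposition \ref{prop-seed} and $R\in|kL-M|$ from Proposition \ref{prop-rational}. The class $L$ is primitive and ample, and $R$ is not proportional to it. By Proposition \ref{prop-tail}, a component of $\cT^n_{g,k}$ dominates $\mathcal M_h$. Its general curve has gonality greater than three, so the component meets $\cV^n_{g,k}$ by \cite[Thm.\ B]{DS}.

We turn to (2). The case $h=12$ was recalled above, so let $8\leq h\leq11$. Let $X$ be very general of genus twelve. A nonzero section of $\Omega_X(L)$ has only finitely many zeroes, because $H^0(\Omega_X(-mL))=0$ for $m\geq0$. By \eqref{twelve}, these sections are parametrised up to scale by $\proj^2$. Hence the pairs of points at which some nonzero section vanishes form a subset of $X\times X$ of dimension at most two. Likewise, the points at which two independent sections vanish form a subset of $X$ of dimension at most one.

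Start with a nodal curve in $|L|$ whose normalisation is general of genus seven, and smooth $h-7$ of its nodes. This gives a component of the Severi variety of $X$ whose general member has non-hyperelliptic normalisation $C$. Under the deformation $s\in H^0(K_C)$, the motion of a node with preimages $p,q$ is given by $(s(p),s(q))$. By Clifford's theorem, two points of $C$ impose two conditions on $K_C$, and four points impose at least three. So each node moves in dimension two, and each pair of nodes in dimension at least three. For the set of nodes $Z$ of a general member, $h^0(\Omega_X(L)\otimes I_Z)$ is therefore $1$ if $h=11$ and $0$ if $h\leq10$. We conclude by Lemma \ref{lem-diff}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Generic finiteness requires $19+h\leq3h-3$, that is $h\geq11$, and it requires $(g,k)\notin\cE$ by Lemma \ref{lem-exc}. Conversely, assume both conditions. For $h=11$, Theorem \ref{thmB} gives a component of $\cV^n_{g,k}$ dominating $\mathcal M_{11}$. Both have dimension $30$, so $\eta$ is generically finite on it. Lemma \ref{lem-smooth} then gives all larger $h$.
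\end{proof}

\section{The moduli map on an arbitrary component}
In this section we prove Theorem \ref{thmC}. Throughout, $h\geq10^4$ and $X$ is a projective K3 surface of Picard number one. We first study surfaces to which many curves on $X$ lift, then the bundle $f^*T_X$, and finally curves with two K3 models.

A \emph{complete family} on $X$ is a family of unramified maps $f_v:C_v\to X$, birational onto their images, from smooth connected curves of genus $h$. Its base $V$ is required to be smooth and irreducible, with $T_vV\to H^0(N_{f_v})=H^0(K_{C_v})$ an isomorphism for all $v$. The fibres of $\cT^n_{g,k}\to\mathcal B_g$ give examples. We freely shrink $V$ and replace it by \'etale covers. A surface is \emph{of K3 type} if it is birational to a K3 surface of Picard number one.

We will use two countability statements.
\begin{itemize}
\item[(C1)] Up to isomorphism, there are only countably many dominant rational maps $Y\dashrightarrow X$ or $X\dashrightarrow Y$ with $Y$ a projective K3 surface. Indeed, the rational transcendental Hodge structures of $X$ and $Y$ are isomorphic, so by Torelli there are countably many $Y$. Each such map is \'etale outside a finite set, and so it is rigid, since a K3 surface has no vector fields.
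\item[(C2)] If the very general member of $V$ lifts to one of countably many given surfaces over $X$, then the whole family lifts to one of them. Indeed, the lifts are parametrised by countably many varieties, and one of these dominates $V$.
\end{itemize}

\subsection{Lifting curves to other surfaces}
For the relation between Severi varieties and rational maps of K3 surfaces in the next lemma, compare \cite{De}.

\begin{lem}\label{lem-lift}
Let $Y\to X$ be a morphism from a smooth projective surface to which a complete family lifts. Then the minimal model $Y_0$ of $Y$ is a K3 surface of Picard number one. The general lifted curve lies in the open set $Y^\circ$ where $Y\to X$ is \'etale, and $Y^\circ$ is the complement of a finite set in $Y_0$.
\end{lem}
\begin{proof}
The ramification divisor $R$ is a canonical divisor of $Y$. The normal bundle of a general lifted curve $C$ is $K_C(-R)\subseteq K_C$, and it contains all sections of $K_C$. So $C$ is disjoint from $R$. Thus $C$ is nef, with $(K_Y\cdot C)=0$ and $(C)^2\geq2h-2$. The Hodge index theorem shows that $K_{Y_0}$ is numerically trivial. The transcendental lattice of $Y_0$ has rank at least $21$, because that of $X$ does. Hence $Y_0$ is a K3 surface of Picard number one, and the support of $R$ is the exceptional locus of $Y\to Y_0$.
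\end{proof}

\begin{lem}\label{lem-sweep}
Let $V$ be a complete family, and let $W\subseteq V$ be a smooth irreducible subvariety containing a very general point of $V$. Assume that the family over $W$ lifts along a morphism $P\to X$ from a smooth projective variety, and let $N$ be the normal bundle of a general lifted curve $C_w$. Assume that a subspace of codimension at most $a$ in $T_wW\subseteq H^0(N)$ consists of sections of a line subbundle of $N$, and that
$$\dim W-2a\geq h-69.$$
Then a very general $w\in W$ lies on a subvariety $W'$ of positive dimension whose curves sweep out a surface of K3 type in $P$. These curves lift to a resolution of the surface.
\end{lem}
\begin{proof}
Let $\mathcal C^m$ be the $m$-th fibre power of the family of curves over $W$. At a general point $(w,p_1,\dots,p_m)$, the fibre of $\mathcal C^m\to P^m$ is smooth, and its tangent space maps isomorphically to
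$$U_m=\{s\in T_wW\;|\;s(p_1)=\dots=s(p_m)=0\text{ in }N\}.$$
The generic rank of $U_m\otimes\cO\to N$ is $\dim U_m-\dim U_{m+1}$. Take the smallest $m$ for which this rank is at most one. Then
$$\dim W-a-m\leq\dim U_m\leq\dim W-2m.$$
So $m\leq a$ and $\dim U_m\geq h-69$. The fibre gives a subfamily $W'$ through $w$, of dimension at least $h-69$, whose curves sweep out a surface. They lift to its normalisation, and hence to a resolution $Y$. The surface $Y$ dominates $X$, so it has nonnegative Kodaira dimension. Let $Y_0$ be its minimal model.

Let $C$ be a general curve of $W'$ and put $c=(K_Y\cdot C)\geq0$. The normal bundle of $C\to Y$ is a subsheaf of $K_C$ of degree $2h-2-c$ with at least $h-69$ sections. Clifford's theorem gives $c\leq138$. If $Y$ were of general type, the Hodge index theorem would give $(C)^2\leq(K_{Y_0}\cdot C)^2\leq c^2$. Then
$$2h-2\leq(C)^2+c\leq138\cdot139=19182,$$
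contrary to $h\geq10^4$.

Suppose $Y$ has Kodaira dimension one. The fibres of its elliptic fibration map to a one-dimensional family of curves of geometric genus one on $X$. Such curves move in dimension at most one, so $X$ has only countably many such families. The map $Y\to X$ factors rationally through the resolved total space $Y_1$ of one of them, and so $f_w$ lifts to $Y_1$. As $w$ is very general in $V$, the whole family $V$ lifts to $Y_1$. By Lemma \ref{lem-lift}, $Y_1$ is of K3 type. This is impossible, since $Y_1$ has a genus one fibration.

So $Y$ has Kodaira dimension zero, and it is of K3 type as in the proof of Lemma \ref{lem-lift}.
\end{proof}

\subsection{The restricted tangent bundle}
Let $Q$ be the kernel of $H^0(K_C)\otimes\cO_C\to K_C$. It is semistable of slope $-2$, \cite{PR}. Suppose we are given a family of line subbundles $G\subseteq f^*T_X$ over a complete family $V$. It defines a lift of $V$ to the bundle of lines $\proj(T_X)$. The normal bundle $N$ of a lifted curve is an extension of $K_C$ by $\mathcal Hom(G,f^*T_X/G)\simeq G^{-2}$. The map $T_vV\otimes\cO_C\to N$ therefore restricts to
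$$\theta\;:\;Q\to\mathcal Hom(G,f^*T_X/G).$$
The next lemma is a variant of the Grauert--M\"ulich argument.

\begin{lem}\label{lem-gm}
If $\theta=0$ for general $v$, then $\deg G\leq-2\sqrt{h-1}$. Consequently, for the general member of a complete family, every line subbundle of $f^*T_X$ has degree at most one, and $h^0(f^*T_X)\leq2$.
\end{lem}
\begin{proof}
If $\theta=0$, the lifted curves sweep out a surface in $\proj(T_X)$. Apply Lemma \ref{lem-lift} to a resolution $Y$ of it. The tautological bundle gives a line subbundle of $T_{Y^\circ}$ which restricts to $G$. It extends to an invertible subsheaf $\mathcal G\subseteq T_{Y_0}$. Since $H^0(T_{Y_0})=0$ and $Y_0$ has Picard number one, $\mathcal G^{-1}$ is ample. Hence
$$-\deg G=\sqrt{(\mathcal G)^2(C)^2}\geq\sqrt{2(2h-2)}.$$
If the general member had a line subbundle of degree at least two, we could choose such subbundles in a family. Semistability of $Q$ would give $\theta=0$, a contradiction. Finally, a nonzero section of $f^*T_X$ lies in a line subbundle $G$ of degree zero or one, and then $h^0(f^*T_X)\leq h^0(G)+h^0(G^{-1})\leq2$.
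\end{proof}

\begin{lem}\label{lem-dich}
The general member $f:C\to X$ of a complete family satisfies one of the following.
\begin{enumerate}
\item[(a)] Every line bundle $A$ on $C$ with $0\leq\deg A\leq h-1$ has $h^0(A)\leq(\deg A+4)/3$.
\item[(b)] The curve $C$ is hyperelliptic, and $H^0(f^*T_X\otimes A^{20})=0$, where $A$ is the $g^1_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Assume that (a) fails, for a line bundle $A$ of degree $d$. By \cite[Lemme 5.1]{Be}, $C$ is then a double cover $\pi:C\to\Gamma$ of a curve of genus $\gamma\leq d/2+1-h^0(A)$. In particular $\gamma<h/6$. We may assume that the covering involution $\iota$ is defined over $V$. Superscripts $\pm$ will denote its eigenspaces.

\emph{Step 1.} Let $\varepsilon\in H^1(T_C^2)$ be the class of $0\to T_C\to f^*T_X\to K_C\to0$. We claim $\varepsilon^+=0$. The Kodaira--Spencer map $H^0(K_C)\to H^1(T_C)$ is multiplication by $\varepsilon$, and its image is invariant because $\iota$ deforms. So $\varepsilon^+$ annihilates $H^0(K_C)^-$. Viewed as a functional on $H^0(K_C^3)^+$, it thus vanishes on the image of
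$$H^0(K_C)^-\otimes H^0(K_C^2)^-\to H^0(K_C^3)^+.$$
Write $\pi_*\cO_C=\cO_\Gamma\oplus B^{-1}$. This map is the multiplication
$$H^0(K_\Gamma\otimes B)\otimes H^0(K_\Gamma^2\otimes B)\to H^0(K_\Gamma^3\otimes B^2).$$
The two line bundles have degrees $h-1$ and $h-3+2\gamma$, both at least $2\gamma+1$. So the map is surjective by \cite[Thm.\ 6]{Mum}, and the claim follows.

\emph{Step 2.} Lift $V$ to $X\times X$ by $(f,f\circ\iota)$. As $\iota^*\varepsilon=-\varepsilon$, there is an isomorphism $f^*T_X\simeq(f\circ\iota)^*T_X$ which is the identity on $T_C$. The normal bundle of the lift therefore splits as $K_C\oplus f^*T_X$. By Lemma \ref{lem-gm}, we may apply Lemma \ref{lem-sweep} with $W=V$ and $a=2$. So the very general lifted curve lies on a surface of K3 type in $X\times X$ which is swept out by lifted curves. Such a surface is invariant under the exchange of factors and dominates both. By (C1) there are countably many of them, so one contains all the curves.

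By Lemma \ref{lem-lift}, we may replace $X$ by the minimal model of this surface without changing $f^*T_X$. Now $X$ has an involution $\sigma$ with $\sigma\circ f_v=f_v\circ\iota$ for all $v$. Hence all sections of $N_f$ are invariant. The canonical map of $C$ then factors through $\pi$, so $\iota$ is the hyperelliptic involution. At each of its $2h+2$ fixed points, $\iota$ acts trivially on $Q$ and $N_f$, and by $-1$ on $T_C$.

\emph{Step 3.} Let $A$ now be the $g^1_2$, and suppose $H^0(f^*T_X\otimes A^{20})\neq0$ for general $v$. An eigenvector gives an invariant line subbundle $G\subseteq f^*T_X$ with $\deg G\geq-40$, which we may choose in a family. Then $\theta$ is equivariant. At each fixed point $\iota$ acts by $-1$ on $\mathcal Hom(G,f^*T_X/G)$, so $\theta$ vanishes there. Thus $\theta$ factors through a line bundle of degree at most $80-(2h+2)<-2$, and so $\theta=0$. This contradicts Lemma \ref{lem-gm}.
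\end{proof}

\subsection{Curves with two K3 models}
Call two maps $f:C\to X$ and $f':C\to X'$ \emph{related} if there are a K3 surface $Y_0$, a non-constant map $\tilde f:C\to Y_0$ and dominant rational maps $\phi:Y_0\dashrightarrow X$, $\phi':Y_0\dashrightarrow X'$ such that $f=\phi\circ\tilde f$ and $f'=\phi'\circ\tilde f$.

\begin{prop}\label{prop-related}
Let $I$ be a component of $\cT^n_{g,k}$. Let $J$ be an irreducible variety parametrising pairs $(f:C\to X,\ f':C\to X')$ of points of $I$ with the same source, and assume that both projections $J\to I$ are dominant. Then the very general pair in $J$ is related.
\end{prop}
\begin{proof}
The related pairs form a countable union of constructible subsets of $J$. Suppose that none of these is dense. Cutting $J$ by general hypersurfaces through a very general point and shrinking, we may assume that both projections are \'etale. Fixing a very general $X$ then gives a complete family $V\subseteq J$. Fixing $X'$ as well gives a smooth irreducible $W\subseteq V$ of dimension at least $h-19$, through a point which is very general in both $V$ and $J$.

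The family over $W$ lifts to $X\times X'$. For general $w\in W$ the normal bundle of the lift sits in an exact sequence
$$0\to f'^*T_{X'}\to N\to K_C\to0,$$
and $U:=T_wW\subseteq H^0(N)$ injects into $H^0(K_C)$. The conclusions of Lemmas \ref{lem-gm} and \ref{lem-dich} hold on a dense open subset of $I$, so they hold for $f'$. We claim that a subspace of codimension at most $25$ in $U$ consists of sections of a line subbundle of $N$.

Suppose first that $f'$ satisfies (b). The kernel of $U\otimes\cO_C\to K_C$ is pulled back from $\proj^1$. It has the form $\bigoplus A^{-b_i}$, with at least $h-20$ summands, all $b_i\geq1$, and $\sum b_i\leq h-1$. So $b_i\leq20$ for all $i$, and the kernel maps to zero in $f'^*T_{X'}$. Hence all of $U$ lies in a line subbundle.

Suppose now that (a) holds. Let $N'\subseteq N$ be the saturation of the subsheaf generated by $U$. It maps nontrivially to $K_C$, with kernel of degree at most one by Lemma \ref{lem-gm}. So $\deg N'\leq2h-1$. As $\dim U>3\cdot132$, some nonzero section in $U$ vanishes at $132$ points. Let $G\subseteq N'$ be the line subbundle containing it, and let $d=\deg G$. Since $G$ injects into $K_C$, we have $132\leq d\leq2h-2$. The bundle $N'/G$ is generically generated by global sections. It therefore has a filtration by at most two effective line bundles, of total degree at most $2h-1-d$.

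If $d\leq h-1$, then (a) for $G$ and Clifford's theorem for the filtration give
$$h-19\leq h^0(G)+h^0(N'/G)\leq\frac{d+4}3+\frac{2h-1-d}2+2=h-\frac{d-17}6.$$
This forces $d\leq131$, which is false. So $b:=2h-2-d$ is at most $h-2$. Applying (a) to $K_C\otimes G^{-1}$ and to the filtration, we get
$$h^0(G)\leq h-1-b+\frac{b+4}3,\qquad h^0(N'/G)\leq\frac{b+9}3.$$
The sum is at least $h-19$, so $b\leq67$. Hence $h^0(N'/G)\leq25$, which proves the claim.

Lemma \ref{lem-sweep} now applies with $a=25$. The very general curve of $W$ thus lifts to a resolution of a surface of K3 type in $X\times X'$. This surface dominates both factors, because both $f(C)$ and $f'(C)$ move along $W'$. So the very general pair in $W$ is related, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
If $\eta_{|_I}$ were not generically finite, the fibre product $I\times_{\mathcal M_h}I$ would provide $J$ as in Proposition \ref{prop-related} with $\dim J>\dim I$. A very general $f$ would then be related to uncountably many non-isomorphic $f'$. This contradicts (C1), since $f$ has only finitely many lifts along a given $\phi$.

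Suppose $\eta_{|_I}$ is not generically injective. Then there is $J$ as in Proposition \ref{prop-related} whose general pair consists of non-isomorphic maps. A birational map of K3 surfaces is an isomorphism, so one of $\phi,\phi'$ has degree greater than one. Thus the very general map in $I$ factors through some $\phi:Y_0\dashrightarrow X$ of degree greater than one.

It remains to exclude this for $k=1$. Let $Y\to Y_0$ resolve the indeterminacy of $\phi$. By (C1), (C2) and Lemma \ref{lem-lift}, we may assume that the lifted curve $\tilde C$ avoids the exceptional locus. The total transform in $Y$ of any member of the linear system $|\tilde C|$ on $Y_0$ then pushes forward to a member of $|L|$. Suppose $\phi$ is not defined at a point $y$, so that some curve over $y$ is not contracted in $X$. Choose a member of $|\tilde C|$ through $y$ and through a general point. Its total transform has at least two components which are not contracted, so it gives a non-integral member of $|L|$. This is impossible, as $\Pic(X)=\mathbb ZL$. Hence $\phi$ is a morphism. It is then \'etale, and so it has degree one.
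\end{proof}

\end{document}
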